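# The Solutions of Kac–Moody Toda Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the initial value problem for the Toda field theory of an arbitrary generalised Cartan matrix, on a cylinder and on two-dimensional Minkowski space-time. The solution is given by holonomy series, and we prove that these converge at a point if and only if the point lies in the maximal development of the initial data. This property characterises generalised Cartan matrices among all real matrices with diagonal entries 2. We also obtain explicit error bounds for the affine theories, show that the Toda field is a concave function of its initial data, and give a sharp bound on the slope of the singular curves of the indefinite theories.

## 1. Introduction

The solution of Toda field equations by matrix elements of highest weight representations goes back to Leznov and Saveliev [1], and for the Toda lattice to Kostant [2]. For a simple Lie algebra the representations are finite-dimensional and convergence is automatic. For an affine algebra the matrix elements are infinite series. Series solutions of the Goursat problem for algebras of finite growth were obtained in refs. [3,4]. Goodman and Wallach [5] gave a rigorous treatment of the periodic lattices, and the formal general solution was applied to solitons in ref. [6].

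Papadopoulos and Spence [7] recast the affine and conformal affine solutions in terms of the holonomy of a connection built from the initial data. They thereby identified the covariant phase space with the Hamiltonian one. Their paper is confined to affine algebras and gives no estimate of the holonomy series.

Much less is known for indefinite Kac–Moody algebras, such as $E_{10}$. The hyperbolic Toda theories examined in ref. [8], and most of the Lorentzian ones examined in ref. [9], fail the Painlevé test and are believed not to be integrable. The Toda lattice has also been used to study whether an indefinite algebra has a complex Lie group with an exponential map at all [10]. Moreover, solutions of these theories can become singular in finite time. The most one can ask of a solution formula is therefore that it hold wherever the solution exists.

In this paper, we will prove that the holonomy formula holds on exactly this region, for every generalised Cartan matrix and all real data whose free evolution is continuous (Theorem 1). The matrix need not be symmetrisable or invertible. We will also prove that no other matrix with diagonal entries 2 has this property (Theorem 2). We know of no earlier determination of the domain of convergence in the indefinite case. As consequences we obtain error bounds for the formula of ref. [7], the convexity of the covariant phase space, and a bound on the slope of the singular curves.

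The formal part of the argument is that of Leznov and Saveliev. The new step is to combine the positivity of Lusztig's canonical basis [11] with Pringsheim's theorem on power series, so that no group and no operator estimates are needed. Total positivity has been applied to finite-dimensional Toda lattices before; see, for example, ref. [12].

## 2. The Solutions of Kac–Moody Toda Field Theory

Let $I$ be a finite set and $K=(K_{ij})_{i,j\in I}$ a real matrix with $K_{ii}=2$. It is a *generalised Cartan matrix* if its off-diagonal entries are non-positive integers and $K_{ij}=0$ implies $K_{ji}=0$. We write $(K\phi)_i=\sum_jK_{ij}\phi^j$. The field equations are

$$
\partial_+\partial_-\phi^i=z\,\mu_i\,e^{(K\phi)_i},\qquad x^\pm=x\pm t,\quad \partial_\pm=\tfrac12(\partial_x\pm\partial_t), \tag{1}
$$

where $\mu_i>0$. The parameter $z$ counts orders of perturbation theory, and the theory to be solved has $z=1$. Solutions on the cylinder are those periodic in $x$.

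Given initial data $f=\phi|_{t=0}$ and $w=\partial_t\phi|_{t=0}$, let $L(x^+)+R(x^-)$ be the free field with these data, so that $L+R=f$ and $L'-R'=w$. We assume only that $L$ and $R$ are continuous, and set

$$
a_i=\sqrt{\mu_i}\,e^{(KL)_i},\qquad b_i=\sqrt{\mu_i}\,e^{(KR)_i}.
$$

We treat $t\ge0$; negative times follow by exchanging $L$ and $R$. Put $p=x^-$ and $q=x^+$, and let $\Delta(p,q)=\{(r,s):p\le r\le s\le q\}$ be the backward light-cone triangle of $(p,q)$. In terms of $u_i=L^i(q)+R^i(p)-\phi^i$, the initial value problem is

$$
u_i(p,q)=z\iint_{\Delta(p,q)}b_i(r)\,a_i(s)\,e^{-(Ku)_i(r,s)}\,dr\,ds. \tag{2}
$$

The *maximal development* $\mathcal D$ is the set of points $(p,q)$ such that eqn. (2), with $z=1$, has a continuous solution on all of $\Delta(p,q)$.

Next introduce generators obeying

$$
[H_i,H_j]=0,\quad [E_i,F_j]=\delta_{ij}H_i,\quad [H_i,E_j]=K_{ji}E_j,\quad [H_i,F_j]=-K_{ji}F_j. \tag{3}
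$$

For each $\lambda\in\mathbb R^I$ they act on the space with basis $F_{j_1}\cdots F_{j_k}|\lambda\rangle$, $k\ge 0$, where $E_i|\lambda\rangle=0$ and $H_i|\lambda\rangle=\lambda_i|\lambda\rangle$ (ref. [13], proof of Theorem 1.2). Let $\langle X\rangle_\lambda=\langle\lambda|X|\lambda\rangle$ be the coefficient of $|\lambda\rangle$ in $X|\lambda\rangle$. For the fundamental weight $\lambda_j=\delta_{ij}$ we replace the label $\lambda$ by $i$.

The connection and its holonomy are

$$
A=\sum_i(a_iE_i+b_iF_i),\qquad
W=\sum_{k\ge0}\epsilon^k\!\!\int_{p\le s_1\le\dots\le s_k\le q}\!\!A(s_k)\cdots A(s_1)\,d^ks,
$$

where $\epsilon$ is a formal parameter with $\epsilon^2=z$. A word in the $E_j$ and $F_j$ has zero expectation value unless it contains equally many of each kind. We can therefore define formal power series

$$
\tau_\lambda(p,q)=\langle W\rangle_\lambda=\sum_{n\ge0}c_{\lambda,n}(p,q)\,z^n,\qquad c_{\lambda,0}=1. \tag{4}
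$$

Each coefficient is a finite sum of iterated integrals of the data, with weights computed from eqn. (3).

**Theorem 1.** *Let $K$ be a generalised Cartan matrix and let the $a_i,b_i$ be positive and continuous. For $p\le q$ the following are equivalent:*

*(i) $(p,q)\in\mathcal D$;*

*(ii) all the series $\tau_i(p,q)$ converge at $z=1$;*

*(iii) all the series $\tau_i(p,q)$ have radius of convergence greater than 1.*

*In this case they converge uniformly on $\Delta(p,q)$, and the solution is*

$$
e^{-\phi^i(x,t)}=e^{-L^i(x^+)-R^i(x^-)}\sum_{n\ge0}c_{i,n}(x^-,x^+). \tag{5}
$$

*If $K$ is indecomposable, each one of the series diverges at $z=1$ outside the closure of $\mathcal D$.*

The ordinary perturbation series for $\phi$ does not have this property. For the Liouville equation with $a=b=1$ one finds $\tau=\cosh(2t\sqrt z)$. This solution is global, but the expansion of $\log\tau$ diverges at $z=1$ once $t>\pi/4$.

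The proof uses three lemmas. The first is the argument of refs. [1,4], which we give in a form valid for every real $K$.

**Lemma 1.** *For any real $K$ with $K_{ii}=2$ and any continuous $a_i,b_i$, the series $u_i=\log\tau_i$ form the unique solution of eqn. (2) in formal power series in $z$.*

*Proof.* Uniqueness holds because eqn. (2) determines each order from the lower ones.

Take any representation of the relations (3), a vector $v$ with $E_jv=0$ and $H_jv=\lambda_jv$, and a linear form $\ell$ with $\ell F_j=0$, for all $j$. Commuting the $E_j$ and $H_j$ to the right gives

$$
\ell(Xv)=\ell(v)\,\langle X\rangle_\lambda. \tag{6}
$$

The holonomy obeys $\partial_qW=\epsilon A(q)W$ and $\partial_pW=-\epsilon WA(p)$, with $W=1$ at $p=q$. It therefore acts on a tensor product as $W\otimes W$, and eqn. (6) gives $\tau_{\lambda+\lambda'}=\tau_\lambda\tau_{\lambda'}$. Each coefficient of $\log\tau_\lambda$ is thus an additive polynomial in $\lambda$, and so is linear. Hence $\tau_\lambda=\prod_j\tau_j^{\lambda_j}$.

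For $j\ne i$, eqn. (6) applies to the pair $v=F_j|i\rangle$, $\ell=\langle i|$ and to the pair $v=|i\rangle$, $\ell=\langle i|E_j$. In both cases $\ell(v)=0$, so $\langle XF_j\rangle_i=\langle E_jX\rangle_i=0$. It follows that

$$
\begin{gathered}
\partial_q\tau_i=\epsilon a_i(q)\langle E_iW\rangle_i,\qquad
-\partial_p\tau_i=\epsilon b_i(p)\langle WF_i\rangle_i,\\
-\partial_p\partial_q\tau_i=z\,a_i(q)b_i(p)\langle E_iWF_i\rangle_i.
\end{gathered} \tag{7}
$$

Now take

$$
v=|i\rangle\otimes F_i|i\rangle-F_i|i\rangle\otimes|i\rangle,\qquad
\ell=\langle i|\otimes\langle i|E_i-\langle i|E_i\otimes\langle i|.
$$

These satisfy the hypotheses of eqn. (6), with $\lambda_j=2\delta_{ij}-K_{ij}$ and $\ell(v)=2$. Hence

$$
\langle W\rangle_i\langle E_iWF_i\rangle_i-\langle E_iW\rangle_i\langle WF_i\rangle_i=\prod_{j\ne i}\tau_j^{-K_{ij}}.
$$

By eqn. (7), this gives

$$
\tau_i\,(-\partial_p\partial_q\tau_i)-(-\partial_p\tau_i)(\partial_q\tau_i)=z\,a_i(q)b_i(p)\prod_{j\ne i}\tau_j^{-K_{ij}}. \tag{8}
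$$

Dividing by $\tau_i^2$, we find $-\partial_p\partial_qu_i=za_i(q)b_i(p)e^{-(Ku)_i}$. Since $u_i=\partial_qu_i=0$ at $p=q$, two integrations give eqn. (2). ∎

**Lemma 2.** *If $K$ is a generalised Cartan matrix, then $\langle X\rangle_i$ is a non-negative integer for every word $X$ in the $E_j$ and $F_j$.*

*Proof.* Suppose first that $K$ is simply laced, that is, its off-diagonal entries are $0$ or $-1$. It need not be of finite type. Each integrable irreducible highest weight module then has a basis of weight vectors, containing the highest weight vector, in which all the $E_j$ and $F_j$ have non-negative integer matrices. This is Theorem 22.1.7 of ref. [11], with the quantum parameter set to 1. It also follows from the categorification theorem of ref. [14], by taking the classes of indecomposable projective modules as the basis. Together with eqn. (6), it proves the lemma in this case.

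We reduce the general case to this one by reversing the folding construction of ref. [15], using a tree that may be infinite. Begin with a root $o$ of type $i$, and give it $-K_{ij}$ children of type $j$ for each $j\ne i$. Thereafter, give a vertex of type $j$ whose parent has type $k$ exactly $-K_{jl}-\delta_{kl}$ children of type $l$, for each $l\ne j$. This number is non-negative because $K_{kj}\neq0$ implies $K_{jk}\le-1$. In the resulting tree $\Gamma$, every vertex of type $j$ has $-K_{jl}$ neighbours of type $l\neq j$, and none of type $j$.

Consider eqn. (2) for the simply laced matrix of $\Gamma$, with the functions $a_j,b_j$ assigned to every vertex of type $j$. Since $\Gamma$ is locally finite, there is a unique formal solution. By the count of neighbours, it equals $u_j$ at every vertex of type $j$.

By induction on $n$, the coefficient of $z^n$ at a vertex involves only the vertices within distance $n-1$ of it. To order $z^n$ at $o$, we may therefore replace $\Gamma$ by the finite tree $\Gamma_n$ of vertices within distance $n$ of $o$. Lemma 1, applied to both $K$ and $\Gamma_n$, gives

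$$
c_{i,n}=c^{\Gamma_n}_{o,n}.
$$

The connection on the right is $\sum_j(a_j\hat E_j+b_j\hat F_j)$, where $\hat E_j$ and $\hat F_j$ are the sums of the generators over the vertices of type $j$ in $\Gamma_n$.

Let $X=X_{2n}\cdots X_1$ be a word; words of odd length have zero expectation value. Divide $[p,q]$ into $2n$ successive intervals. On the $k$th, let the coefficient of $X_k$ in $A$ be a bump function of integral $t_k$, and let all other coefficients vanish. Then $W=e^{\epsilon t_{2n}X_{2n}}\cdots e^{\epsilon t_1X_1}$. Comparing coefficients of $t_1\cdots t_{2n}$ gives

$$
\langle X_{2n}\cdots X_1\rangle_i=\langle\hat X_{2n}\cdots\hat X_1\rangle_o^{\Gamma_n}.
$$

The right side is a non-negative integer by the simply laced case. ∎

For non-negative $a_j,b_j$, Lemma 2 shows that $c_{i,n}(p,q)$ is non-negative and does not decrease when the interval $[p,q]$ is enlarged. It also gives a comparison principle. If complex data satisfy $|a_j|\le\tilde a_j$ and $|b_j|\le\tilde b_j$ for all $j$, then

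$$
|c_{i,n}[a,b]|\le c_{i,n}[\tilde a,\tilde b]. \tag{9}
$$

Non-negativity and comparison hold equally for the coefficients of the three series in eqn. (7).

**Lemma 3.** *Allow $z,a_i,b_i$ to be complex. Eqn. (2) has at most one continuous solution on $\Delta(p,q)$. The set of $(z,a,b,p,q)$ for which it has one is open, and the solution is holomorphic in $z$. Here $p\le q$, and the data carry the topology of locally uniform convergence.*

*Proof.* Rescale $[p,q]$ to $[0,1]$. This replaces $a_i(s)$ by $(q-p)a_i(p+(q-p)s)$, and similarly $b_i$. The new functions depend continuously on $(a,b,p,q)$ in the supremum norm.

Eqn. (2) now has the form $u=\mathcal T(u;z,a,b)$, with $\mathcal T$ a holomorphic map of Banach spaces of continuous functions. Its derivative $\mathcal V$ with respect to $u$ satisfies $|\mathcal Vv|(r,s)\le C\iint_{\Delta(r,s)}|v|$. Iteration gives $\|\mathcal V^k\|\le C^k/(2k)!$, so $1-\mathcal V$ is invertible. The implicit function theorem then gives openness and holomorphy. The difference $v$ of two solutions obeys $|v|\le C\iint|v|$, and the same iteration shows that it vanishes. ∎

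*Proof of Theorem 1.* We use Pringsheim's theorem (ref. [16], Theorem IV.6): a power series with non-negative coefficients and finite radius of convergence $\rho>0$ is singular at $z=\rho$. Clearly (iii) implies (ii).

*(ii) implies (i) and eqn. (5).* By monotonicity of the coefficients, the series converge uniformly on $\Delta(p,q)$ for $|z|\le1$. For $0\le z\le1$ we have $\tau_i\ge1$. Thus $u_i=\log\tau_i$, regarded as a function of $z$ with values in $C(\Delta(p,q))$, is analytic on $[0,1)$ and continuous on $[0,1]$. The same is true of the difference of the two sides of eqn. (2). By Lemma 1, the Taylor series of this difference at $z=0$ vanishes. Hence $\log\tau_i$ solves eqn. (2) for every $z\in[0,1]$.

*(ii) implies (iii).* We have just found a solution at $z=1$. By Lemma 3 it extends holomorphically to a disc about $z=1$. By uniqueness, $e^{u_i(p,q)}=\tau_i(p,q)$ for real $z<1$ in this disc. So $z=1$ is not a singular point of $\tau_i(p,q)$. The radius of convergence is at least 1, and by Pringsheim's theorem it cannot equal 1.

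*(i) implies (ii).* Here a continuity argument is needed, because (i) says nothing directly about $0<z<1$. Let $P_\theta=(p,\,p+\theta(q-p))$, and let $\Theta$ be the set of $\theta\in[0,1]$ for which (ii) holds at $P_\theta$. Then $0\in\Theta$.

The set $\Theta$ is closed. Indeed, let $u$ be the solution on $\Delta(p,q)$ provided by (i). For $\theta\in\Theta$, uniqueness gives

$$
\sum_{n\le N}c_{i,n}(P_\theta)\le e^{u_i(P_\theta)}\le\max_{\Delta(p,q)}e^{u_i}
$$

for every $N$. Each partial sum is continuous in $\theta$, so the bound persists at limit points of $\Theta$.

The set $\Theta$ is also open. If $\theta\in\Theta$, we have shown that a solution exists on $\Delta(P_\theta)$ for every $z\in[0,1]$. Take $\theta'$ near $\theta$. By Lemma 3 and compactness of $[0,1]$, a solution exists on $\Delta(P_{\theta'})$ for all $z$ in a convex complex neighbourhood of $[0,1]$. The function $e^{u_i(P_{\theta'})}$ is holomorphic there, and by Lemma 1 its Taylor series at $z=0$ is $\tau_i(P_{\theta'})$. By Pringsheim's theorem the radius of convergence exceeds 1, so $\theta'\in\Theta$. Hence $\Theta=[0,1]$, which gives (ii).

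*The last assertion.* Suppose that one series $\tau_i(p',q')$ converges at $z=1$. Let $p'<p\le q<q'$ and $K_{ij}<0$. Discard the subtracted term in eqn. (8), which has non-negative coefficients, and integrate over $[p',p]\times[q,q']$. Monotonicity gives the coefficientwise inequality

$$
z\Big(\int_{p'}^pb_i\Big)\Big(\int_q^{q'}a_i\Big)\,\tau_j(p,q)\le\tau_i(p',q')^2.
$$

Thus $\tau_j$ converges on every interval strictly inside $[p',q']$. If the Dynkin diagram is connected, repetition gives the same for every index. All such $(p,q)$ then lie in $\mathcal D$, and $(p',q')$ lies in its closure. ∎

## 3. The Affine and Conformal Affine Toda Field Theories

Let $K$ be of affine type, twisted or untwisted, with $I=\{0,\dots,l\}$. There is a positive vector $m$ with $Km=0$ and $m_0=1$. There are also $d_i>0$ such that $B_{ij}=d_iK_{ij}$ is symmetric and positive semi-definite [13]. With $\mu_i=M^2m_i/2$, the fields $\phi^i-m_i\phi^0$ obey the affine Toda equations. In the conformal affine theory [17], each $\mu_i$ is multiplied by the exponential of a free field, and this factor can be absorbed in $a_i$ and $b_i$.

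For differentiable data, the gauge transformation by $\exp(-\sum_jL^jH_j)$ turns $A$ into

$$
A'=-\sum_j(L^j)'H_j+\sum_j\sqrt{\mu_j}\,\big(E_j+e^{(Kf)_j}F_j\big).
$$

Eqn. (5) becomes $e^{-\phi^i}=e^{-f^i(x^-)}\langle W'\rangle_i$, where $W'$ is the holonomy of $A'$. Up to normalisations and the exchange of highest with lowest weights, this is the formula of ref. [7]. We can now estimate it.

**Proposition 1.** *Let $K$ be of affine type.*

*(a) For complex continuous data, set $\alpha=\max_j|a_j|/\sqrt{m_j}$, $\beta=\max_j|b_j|/\sqrt{m_j}$ and $S=\iint_{\Delta(p,q)}\beta(r)\alpha(s)\,dr\,ds$. Then*

$$
|c_{i,n}(p,q)|\le\frac{(m_iS)^n}{n!}, \tag{10}
$$

*with equality for the vacuum. A solution exists on $\Delta(p,q)$ if and only if no $\tau_i$ has a zero there. In particular, real solutions are global.*

*(b) For real data with $f',w$ locally square integrable, set*

$$
X_i=\frac{2t}{d_i}\int_p^q\sum_jd_j\mu_je^{(Kf)_j}dx,\qquad
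Y_i=\frac{t}{4d_i}\int_p^q\big(w\cdot Bw+f'\cdot Bf'\big)dx.
$$

*If $N\ge X_i$, keeping only the terms $n<N$ in eqn. (5) changes $\phi^i$ by at most $e^{Y_i}(eX_i/N)^N$.*

*Proof.* (a) For the data $\tilde a_j=\sqrt{m_j}\,\alpha$, $\tilde b_j=\sqrt{m_j}\,\beta$, eqn. (2) is solved by $u_j=zm_jS$, because $Km=0$. By Lemma 1 their series are $e^{zm_jS}$, and eqn. (9) gives eqn. (10). The vacuum data are of this form.

The series (7) are dominated in the same way, so eqn. (8) holds as an identity of functions for every $z$. If no $\tau_i$ vanishes on a triangle, the continuous logarithms that vanish on its base solve eqn. (2).

Conversely, suppose that a solution $u$ exists on $\Delta(p,q)$ and that some $\tau_i$ has a zero there. Among the zeros of all the $\tau_j$ in the triangle, choose one with the least value of $t$. At earlier points of the triangle $\tau_j=e^{u_j}$ for all $j$, by uniqueness. By continuity this also holds at the zero, which is impossible.

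(b) Take smooth data and any $z\ge1$. The energy density

$$
\tfrac12\big(\partial_t\phi\cdot B\,\partial_t\phi+\partial_x\phi\cdot B\,\partial_x\phi\big)+4z\sum_jd_j\mu_je^{(K\phi)_j}
$$

obeys a conservation law with flux $-\partial_t\phi\cdot B\,\partial_x\phi$, and it dominates the modulus of this flux. Its integral over a constant-time slice of $\Delta(p,q)$ therefore does not exceed its integral over the base. Since $dr\,ds=2\,dx\,dt$, eqn. (2) gives $\log\tau_i\le Y_i+zX_i$. Hence

$$
\sum_{n\ge N}c_{i,n}\le z^{-N}e^{Y_i+zX_i}.
$$

Choose $z=N/X_i$. The truncated sum is at least 1, so the error in its logarithm is at most this tail. The bound extends to the stated data by approximation, because $X_i$, $Y_i$ and each $c_{i,n}$ are continuous in $(f,w)\in H^1\times L^2$. ∎

On the cylinder, $X_i$ and $Y_i$ are $O(t^2)$ for large $t$. Thus $O(t^2+\log(1/\delta))$ terms give the field to accuracy $\delta$. For the vacuum the terms are proportional to Poisson weights with mean of order $t^2$, so the power of $t$ cannot be lowered.

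Part (a) also locates the singularities of the complex solutions that occur at imaginary coupling. It does the same for the static solutions of ref. [7], which arise from $x$-independent solutions on setting $z=-1$ and exchanging $x$ with $t$.

## 4. Phase Spaces and Singularities

For a general Kac–Moody algebra, not all initial data give a solution up to a prescribed time. The data that do have a simple structure.

**Proposition 2.** *Let $K$ be a generalised Cartan matrix and fix a space-time point. The real data whose maximal development contains this point form an open convex set. On this set, each $\phi^i(x,t)$ is a concave function of the data.*

*Proof.* Openness follows from Lemma 3. By Lemma 2, $\tau_i$ at $z=1$ is a sum of integrals, with non-negative weights, of exponentials of linear functions of $D=(L,R)$. As in Kingman's argument for positive matrices [18], Hölder's inequality gives

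$$
\tau_i[\theta D+(1-\theta)D']\le\tau_i[D]^\theta\,\tau_i[D']^{1-\theta},\qquad 0<\theta<1.
$$

By Theorem 1 the set is convex. The inequality also says that $\log\tau_i$ is convex, and $\phi^i=L^i+R^i-\log\tau_i$. ∎

By compactness of the circle, the covariant phase space of a strip $|t|\le t_0$ of the cylinder is therefore an open convex subset of the space of initial data. It is cut out by the convergence of the series (4) and of their time-reversed counterparts.

Since $\mathcal D$ is open and contains the backward triangle of each of its points, it has the form $\{0\le t<T(x)\}$. The function $T$ is either identically infinite, or finite with Lipschitz constant at most 1.

**Proposition 3.** *Let $K$ be an indecomposable generalised Cartan matrix of indefinite type.*

*(a) No real solution on the cylinder exists for all $t\in\mathbb R$.*

*(b) Suppose that $T$ is finite and that all the $\log a_i$ and $\log b_i$ have Lipschitz constant at most $C>0$. Then, wherever $T$ is differentiable,*

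$$
|T'(x)|\le\tanh\big(C\,T(x)\big). \tag{11}
$$

*In particular, the singular curve is space-like.*

*Proof.* (a) We use the standard averaging argument. By Theorem 4.3 of ref. [13], there are $\nu_i>0$ with $\sum_i\nu_i=1$ and $\gamma_j\equiv-\sum_i\nu_iK_{ij}>0$ for all $j$. The field $\psi=\sum_i\nu_i(K\phi)_i=-\sum_j\gamma_j\phi^j$ obeys

$$
(\partial_t^2-\partial_x^2)\psi=4\sum_j\gamma_j\mu_je^{(K\phi)_j}\ge\kappa e^\psi,\qquad \kappa=4\min_j\frac{\gamma_j\mu_j}{\nu_j}.
$$

By Jensen's inequality, its spatial mean $y(t)$ satisfies $y''\ge\kappa e^y$. So $y'\neq0$ at some time, and after reversing time if necessary we may assume $y'>0$ there. From then on $(y')^2-2\kappa e^y$ is non-decreasing, which forces $y$ to become infinite in finite time.

(b) Use $\xi(s)=-e^{-Cs}/C$ as integration variable in the holonomy. The functions $a_i,b_i$ are replaced by $a_ie^{Cs},b_ie^{Cs}$, which are non-decreasing. By Lemma 2, translating an interval to the right in $\xi$ does not decrease any $c_{i,n}$.

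Let $(p_1,q_1)$ and $(p_2,q_2)$ lie on the curve $t=T(x)$, with $x_1<x_2$. Then $p_1\le p_2$ and $q_1\le q_2$. We claim that

$$
\xi(q_2)-\xi(q_1)\le\xi(p_2)-\xi(p_1).
$$

Otherwise, translate $[p_1,q_1]$ in $\xi$ by an amount strictly between the two sides. The translated interval lies strictly inside $[p_2,q_2]$, so it represents a point of $\mathcal D$ and its series converge. The series at $(p_1,q_1)$ then converge too. This contradicts Theorem 1, since $(p_1,q_1)\notin\mathcal D$.

Letting $x_2\to x_1$ gives $1+T'\le e^{2CT}(1-T')$, that is, $T'\le\tanh(CT)$. The reflection $x\to-x$ gives the lower bound. ∎

The bound (11) is attained. Take $K$ of rank two with $K_{12}=K_{21}=-k$, $k\ge3$, and $a_i=b_i=e^{-Cs}$. Then $u_1=u_2=U(\xi(q)-\xi(p))$, where $U''=e^{(k-2)U}$. The singular curve is $e^{-Cx}\sinh(CT)=\text{const}$, and on it $T'=\tanh(CT)$. For comparison, the singular curves of wave equations with power nonlinearities can have characteristic points [19]. The scalar exponential equation is studied in ref. [20].

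For $K$ of finite type the series converge everywhere, since by eqn. (6) they can be computed in finite-dimensional modules. Combining this with Propositions 1 and 3, we see that a Kac–Moody Toda theory has global solutions for all real data exactly when every component of $K$ is of finite or affine type.

## 5. Toda Particles and the Converse Theorem

For $f=w=0$ the field is independent of $x$. With $s=q-p=2t$ and $z=1$, eqn. (2) becomes the equation of a Toda particle,

$$
u_i''=\mu_ie^{-(Ku)_i},\qquad u_i(0)=u_i'(0)=0. \tag{12}
$$

The connection $A=\sum_j\sqrt{\mu_j}(E_j+F_j)$ is constant, and

$$
\tau_i(s)=\sum_{n\ge0}\langle A^{2n}\rangle_i\,\frac{s^{2n}}{(2n)!}. \tag{13}
$$

For an indecomposable generalised Cartan matrix, Theorem 1 therefore gives the exact lifetime $T$ of the particle. For any $i$,

$$
\frac1{2T}=\limsup_{n\to\infty}\left(\frac{\langle A^{2n}\rangle_i}{(2n)!}\right)^{1/2n}.
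$$

These particles suffice to show that the hypothesis on $K$ in Theorem 1 cannot be weakened.

**Theorem 2.** *Let $K$ be a real matrix with $K_{ii}=2$. Suppose that, for all choices of $\mu_i>0$, the series (13) converge at every $s>0$ up to which the solution of eqn. (12) exists. Then $K$ is a generalised Cartan matrix.*

The proof examines a singularity at complex time, in the spirit of the Kowalevski analysis of Adler and van Moerbeke [21].

*Proof.* Fix $j$, and take $\mu_j=1$ and $\mu_k=\delta$ for $k\ne j$. At $\delta=0$ the solution is $u_j=\log\cosh s$, $u_k=0$. It exists on $[0,2]$, and so does the solution for small $\delta>0$. By hypothesis, all the $\tau_i$ are then holomorphic for $|s|<2$. By Lemma 1, $\tau_i=e^{u_i}$ near $s=0$.

Let $\mathcal O$ be the disc $|s-\mathrm i\pi/2|\le1/4$, which lies in $|s|<2$. Consider the path that runs from 0 up the imaginary axis to $\partial\mathcal O$, and then once round $\partial\mathcal O$. The solution with $\delta=0$ continues analytically along this path. By continuous dependence on parameters, so does the solution for small $\delta$, and the identity $\tau_i=e^{u_i}$ persists along the path.

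As $\delta\to0$, we thus have $\tau_j\to\cosh s$ and $\tau_k\to1$ for $k\neq j$, uniformly on $\partial\mathcal O$. By the maximum principle the convergence is uniform on $\mathcal O$. For small $\delta$, Rouché's theorem shows that $\tau_j$ has exactly one zero $s_0$ in $\mathcal O$, and that it is simple. The functions $u_k=\log\tau_k$, $k\ne j$, are holomorphic on $\mathcal O$ and tend to zero uniformly.

For $k\ne j$, eqn. (12) reads

$$
u_k''=\delta\,e^{-K_{kj}u_j}\exp\Big(-\sum_{l\ne j}K_{kl}u_l\Big). \tag{14}
$$

Hence $e^{-K_{kj}u_j}$ agrees along $\partial\mathcal O$ with a function $h$ holomorphic on $\mathcal O$. Integrating $h'/h=-K_{kj}\tau_j'/\tau_j$ round the circle shows that $-K_{kj}$ is the number of zeros of $h$ in $\mathcal O$. As $j$ was arbitrary, all off-diagonal entries of $K$ are non-positive integers. Also $h=\tau_j^{-K_{kj}}$.

It remains to show that the zero entries are placed symmetrically. Near $s_0$, write $\tau_j=(s-s_0)e^{g}$ and $G=-\sum_{k\ne j}K_{jk}u_k$. The equation $\tau_j\tau_j''-(\tau_j')^2=e^G$ holds on $\partial\mathcal O$, and hence on $\mathcal O$. It becomes

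$$
e^{G-2g}=-1+(s-s_0)^2g''.
$$

Taking logarithms and differentiating twice at $s_0$ gives $G''(s_0)-2g''(s_0)=-2g''(s_0)$. Thus

$$
\sum_{k\ne j}K_{jk}\,u_k''(s_0)=0.
$$

By eqn. (14), $u_k''(s_0)=0$ if $K_{kj}<0$, while $u_k''(s_0)=\delta(1+o(1))$ if $K_{kj}=0$. Dividing by $\delta$ and letting $\delta\to0$, we obtain

$$
\sum_{k\ne j,\ K_{kj}=0}K_{jk}=0.
$$

Every term is non-positive, so every term vanishes. Thus $K_{kj}=0$ implies $K_{jk}=0$. ∎

Theorems 1 and 2 together show that, for a real matrix with $K_{ii}=2$, the holonomy series solve the initial value problem on the whole maximal development, for all couplings and all real data, if and only if the matrix is that of a Kac–Moody algebra. This does not imply the existence of higher conserved currents, and it is consistent with the evidence against integrability in refs. [8,9].
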